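\documentclass[12pt]{iopart}
\usepackage{amsthm}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[Certified Fidelity Bounds Under Depolarizing Noise]{Certified and Asymptotically Optimal Fidelity Bounds for Large Quantum Circuits Under Depolarizing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic fidelity models guide the design of quantum processors that are too large to simulate, but their predictions rarely come with guarantees. We prove upper and lower bounds on the fidelity of every circuit whose gates suffer depolarizing noise, and compute them from calibration data in linear time. Let gate $g$ have dimension $d_g$ and depolarizing factor $p_g=1-e^{-t_g}$, and let $\tau$ be the largest sum of the $t_g$ along a causal path. Then $-\ln F$ lies between $(1-\tau\ln2)\sum_g(1-1/d_g)t_g$ and $\sum_g(1-1/d_g^2)t_g$, for any gates, any pure input and any number of qubits. For every circuit layout, both ends are attained up to a factor $1+O(\tau)$, and narrowing the interval by a constant factor is BQP-hard. For layers of single-qubit noise, we determine the best possible fidelity exponent to second order in the noise. These results replace the upper bound of a recent analytic model, which we show can fail by an exponential factor. The main tool is a dimension-free inequality between entropy and Wigner--Yanase--Dyson skew information.
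\end{abstract}

\section{Introduction}
\label{sec:intro}

Gate errors limit the size of the circuits that present quantum processors can run \cite{preskill}. Choosing a compiler, an architecture or a target error rate therefore requires the fidelity of circuits that can be neither executed nor simulated.

Analytic estimators address this need by combining calibration data with the structure of the circuit \cite{esp,qva,escofet,wu}. The model of Escofet \emph{et al.} \cite{escofet} does so for depolarizing noise. It reports an interval whose endpoints, obtained from the extreme values of an entanglement hyperparameter, are presented as lower and upper bounds. Three questions remain. The first is \emph{validity}: the derivation tracks qubits as if they stayed in a product state, and its upper endpoint can be exceeded. The second is \emph{tightness}: the range of fidelities compatible with given calibration data is not known. The third is \emph{optimality}: a better efficient algorithm might remove the interval altogether.

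This work answers the three questions when the noise along each causal path is small. The total noise may be arbitrarily large. With the notation of the abstract, define
\begin{equation}
C_-=\sum_g\Big(1-\frac1{d_g}\Big)t_g,\qquad C_+=\sum_g\Big(1-\frac1{d_g^2}\Big)t_g .
\end{equation}
We prove that every circuit satisfies
\begin{equation}
(1-\tau\ln 2)\,C_-\;\le\;-\ln F\;\le\;C_+ .
\label{eq:main}
\end{equation}
The right inequality is elementary. The left one is the main result. It says that no encoding, entanglement or cancellation of errors can make a circuit appreciably more robust than an idle product state exposed to the same noise.

Section \ref{sec:background} fixes the model and reviews earlier work. Section \ref{sec:theory} proves the bounds and their tightness. Section \ref{sec:methods} gives the algorithm, and Section \ref{sec:results} compares it with existing bounds. Sections \ref{sec:discussion} and \ref{sec:conclusions} discuss uses and limitations and summarize the findings. All results are analytic, and no simulations or hardware runs are reported.

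\section{Background and Related Work}
\label{sec:background}

A circuit is a sequence of gates $g=1,\dots,m$ acting on a pure state of $n$ qubits. Gate $g$ applies a unitary $U_g$ to a set $Q_g$ of qubits, of dimension $d_g=2^{|Q_g|}$. As in \cite{escofet}, it is followed by the depolarizing channel
\begin{equation}
\mathcal E_g=(1-p_g)\,\id+p_g\Pi_{Q_g}=e^{t_g(\Pi_{Q_g}-\id)},\qquad
\Pi_Q(X)=\frac{\one_Q}{2^{|Q|}}\otimes \tr_Q X ,
\end{equation}
with $0\le p_g<1$ and $t_g=-\ln(1-p_g)$. Gates may have any number of qubits, and idling errors are identity gates. If $\rho$ is the noisy output and $|\phi\rangle$ the ideal one, the fidelity is $F=\langle\phi|\rho|\phi\rangle$. The \emph{layout} of a circuit is the list of pairs $(Q_g,p_g)$.

Write $g\to g'$ if $g<g'$ and the two gates share a qubit. A \emph{causal path} is a chain of such arrows. Define
\begin{equation}
\ell_g=\max_{g'\to g}(\ell_{g'}+t_{g'}),\qquad r_g=\max_{g\to g'}(r_{g'}+t_{g'}),\qquad \tau_g=\ell_g+t_g+r_g ,
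\label{eq:paths}
\end{equation}
where an empty maximum is zero. Thus $\tau_g$ is the noise on the heaviest causal path through $g$, and $\tau=\max_g\tau_g$. For a fixed error rate, $\tau$ is controlled by the depth, whereas $C_\pm$ grow with the number of gates.

The Estimated Success Probability (ESP) \cite{esp} multiplies the calibrated gate fidelities $1-(1-1/d_g)p_g$. Quantum Vulnerability Analysis \cite{qva} and the models of \cite{escofet,wu} refine it by propagating one number per qubit. Rigorous results cover other settings. Dalzell \emph{et al.} \cite{dalzell} analyse averages over random circuits. Carignan-Dugas \emph{et al.} \cite{carignan} show that process fidelities of decoherent channels multiply, with corrections governed by the total infidelity. Mishra \emph{et al.} \cite{mishra} certify output energies by duality.

Bounds valid for all gates come from entropy growth \cite{abin,mfw,depalma}. They are usually stated for \emph{uniform layers}: arbitrary unitaries alternate with layers in which every qubit is depolarized independently and equally, up to a total noise $T$ per qubit. The strongest fidelity bound of this kind that we know follows from hypercontractivity \cite{mo,king14}. A layer of noise $t$ is a contraction from the normalized Schatten $p$-norm to the $q$-norm when $q-1=e^{2t}(p-1)$. Starting from $p=1+e^{-T}$, chaining over the layers and applying H\"older's inequality gives
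\begin{equation}
F\le 2^{-n\tanh(T/2)} .
\label{eq:hc}
\end{equation}
For small $T$ this exponent is about $0.347\,nT$, while an idle product state has exponent about $0.5\,nT$.

Our proof follows Gross's method of differentiating a norm whose exponent varies in time \cite{gross}. The closest earlier results are nonlinear log-Sobolev inequalities. Polyanskiy and Samorodnitsky \cite{ps} proved them on the classical hypercube for all exponents. Beigi \cite{beigi} proved the sharp inequality for qubits at Schatten exponent $2$. For qudits, Dong \emph{et al.} \cite{dong} obtained approximate tensorization, and the revised version of Fang's paper \cite{fang} obtains the sharp inequality, also at exponent $2$. Passing from $2$ to an exponent $1/s$ by the Stroock--Varopoulos inequality \cite{bdr} loses a factor $4s(1-s)$, even for almost pure states. We need all exponents without this loss, and Theorem \ref{theo:entropy} provides them. Its proof borrows King's use of bases unbiased to a marginal \cite{king03} and an estimate of relative entropy due to Gao and Rouz\'e \cite{gr}.

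\section{Theoretical Bounds on the Fidelity Loss}
\label{sec:theory}

We start with the lower bound on the fidelity. It is the standard probability that no error occurs, and we include it for completeness.

\begin{theorem}[Fidelity floor]
\label{theo:floor}
Every circuit satisfies $F\ge\prod_g\big(1-(1-d_g^{-2})p_g\big)\ge e^{-C_+}$.
\end{theorem}

\begin{proof}
The map $\Pi_{Q_g}$ is the average of the $d_g^2$ Pauli conjugations on $Q_g$. Expand every $\mathcal E_g$ accordingly. All terms contribute nonnegatively to $F$, and the term with only identities gives the product. The second inequality follows from the convexity bound
\begin{equation}
1-q+qe^{-t}\ge e^{-qt},\qquad 0\le q\le1 . \label{eq:convex}
\end{equation}
\end{proof}

The upper bound must control all the other terms. We do this through the Schatten norms $\|\rho\|_{1/s}=(\tr\rho^{1/s})^s$, which unitaries preserve. Their rate of change involves the entropy $S(\sigma)=-\tr\sigma\ln\sigma$ and the averaged Wigner--Yanase--Dyson skew information
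\begin{equation}
I_s(\sigma,Q)=1-\tr\big[\sigma^{1-s}\,\Pi_Q(\sigma^s)\big],\qquad 0<s<1 .
\end{equation}
Theorem \ref{theo:entropy} shows that these quantities cannot both be small. To state it, define the even function $\psi_s\in[0,1]$ and the constant $\mu$ by
\begin{equation}
\psi_s(u)=1-\frac{\cosh((\frac12-s)u)}{\cosh(u/2)},\qquad
\mu(s,\gamma)=\inf_{u\ge0}\Big[\frac{u}{\sinh u}+\gamma\,\psi_s(u)\Big].
\end{equation}

\begin{theorem}[Entropy and skew information]
\label{theo:entropy}
Let $Q_1,\dots,Q_J$ be disjoint nonempty sets of qubits with dimensions $d_1,\dots,d_J$. For every $n$-qubit state $\sigma$, every $s\in(0,1)$ and all $\gamma_j\ge0$,
\begin{equation}
S(\sigma)+\sum_{j=1}^J\gamma_jI_s(\sigma,Q_j)\;\ge\;\sum_{j=1}^J\Big(1-\frac1{d_j}\Big)\mu(s,\gamma_j).
\label{eq:entropy}
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $J$. The case $J=0$ is $S(\sigma)\ge0$. In the inductive step, put $Q=Q_J$, $d=d_J$ and $\gamma=\gamma_J$. By continuity we may assume $\sigma>0$.

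\textit{Step 1: measuring one block.} Let $|0\rangle,\dots,|d-1\rangle$ diagonalize the marginal of $\sigma$ on $Q$. Draw independent uniform phases $\theta_i$ and set
\begin{equation}
|v_c\rangle=d^{-1/2}\sum_{i=0}^{d-1}\exp\!\big(\mathrm i\theta_i+2\pi\mathrm i\,ci/d\big)|i\rangle,\qquad P_c=|v_c\rangle\langle v_c|\otimes\one ,
\end{equation}
for $c=0,\dots,d-1$. These vectors form an orthonormal basis of $Q$, and $\tr\sigma P_c=1/d$. The states after the measurement are $\sigma_c=dP_c\sigma P_c$.

Fix $j<J$. By Lieb's theorem \cite{lieb}, $\sigma\mapsto\tr[\sigma^{1-s}K\sigma^sK^\dagger]$ is concave for every $K$, so $I_s(\cdot,Q_j)$ is convex. It is also invariant under unitaries on $Q$, and the pinching $\sum_cP_c\sigma P_c$ is an average over such unitaries. Since $\Pi_{Q_j}$ preserves the blocks of the pinched state,
\begin{equation}
I_s(\sigma,Q_j)\ge I_s\Big(\sum_cP_c\sigma P_c,Q_j\Big)=\frac1d\sum_cI_s(\sigma_c,Q_j).
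\end{equation}
The state $\omega_c=d\,\sigma^{1/2}P_c\sigma^{1/2}$ has the same spectrum as $\sigma_c$, and the $\omega_c$ average to $\sigma$. In terms of the relative entropy $D$, this gives
\begin{equation}
S(\sigma)=\frac1d\sum_cS(\sigma_c)+\chi,\qquad \chi=\frac1d\sum_cD(\omega_c\|\sigma).
\end{equation}
Apply the inductive hypothesis to each $\sigma_c$ and average over the phases. It remains to prove
\begin{equation}
\mathbf E_\theta\,\chi+\gamma I_s(\sigma,Q)\ge(1-1/d)\,\mu(s,\gamma).
\label{eq:oneblock}
\end{equation}

\textit{Step 2: the skew information.} Write $\sigma=\sum_k\lambda_k|f_k\rangle\langle f_k|$, $u_{kk'}=\ln(\lambda_k/\lambda_{k'})$ and $e_{ij}=|i\rangle\langle j|\otimes\one$. Define
\begin{equation}
W_{kk'}=\sum_{i\ne j}|\langle f_k|e_{ij}|f_{k'}\rangle|^2,\qquad
W^0_{kk'}=\sum_{i}|\langle f_k|e_{ii}|f_{k'}\rangle|^2 .
\end{equation}
Both matrices are symmetric, with row sums $d-1$ and $1$ respectively. Hence
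\begin{equation}
\nu_{kk'}=\frac{W_{kk'}(\lambda_k+\lambda_{k'})}{2(d-1)}
\end{equation}
is a probability distribution. Using $\Pi_Q(X)=d^{-1}\sum_{ij}e_{ij}Xe_{ji}$ and symmetrizing in $k,k'$, we find
\begin{align}
I_s(\sigma,Q)&=\frac1d\sum_{k,k'}(W_{kk'}+W^0_{kk'})\,\frac{\lambda_k+\lambda_{k'}}2\,\psi_s(u_{kk'})\nonumber\\
&\ge\Big(1-\frac1d\Big)\sum_{k,k'}\nu_{kk'}\,\psi_s(u_{kk'}).
\label{eq:skew}
\end{align}

\textit{Step 3: the information gained.} Write $\omega_c=\sigma+\delta_c$, where $\delta_c=\sigma^{1/2}H_c\sigma^{1/2}$ and $H_c=dP_c-\one$. Then $\tr\delta_c=0$. For $\xi>0$ and Hermitian $\delta$, let
\begin{equation}
B_\xi(\delta)=\int_0^\infty\tr\big[\delta(\xi+y)^{-1}\delta(\xi+y)^{-1}\big]\,dy .
\end{equation}
The function $z\mapsto D(\sigma+z\delta_c\|\sigma)$ and its derivative vanish at $0$, and its second derivative is $B_{\sigma+z\delta_c}(\delta_c)$. Taylor's formula gives
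\begin{equation}
D(\omega_c\|\sigma)=\int_0^1(1-z)\,B_{\sigma+z\delta_c}(\delta_c)\,dz .
\label{eq:taylor}
\end{equation}
We claim that
\begin{equation}
\chi\ge\frac1{d^2}\sum_cB_\sigma(\delta_c).
\label{eq:chi}
\end{equation}

For $d=2$ we have $\delta_1=-\delta_0$. The map $\xi\mapsto B_\xi(\delta)$ is convex \cite{lieb}, so the two integrands in (\ref{eq:taylor}) average to at least $(1-z)B_\sigma(\delta_0)$. This proves (\ref{eq:chi}).

For $d\ge4$ we argue as in \cite{gr}. The quantity $B_\xi(\delta)$ decreases with $\xi$ in the operator order, and $B_{\alpha\xi}=B_\xi/\alpha$ for $\alpha>0$. Since $\sigma+z\delta_c\le(1+(d-1)z)\sigma$,
\begin{equation}
D(\omega_c\|\sigma)\ge B_\sigma(\delta_c)\int_0^1\frac{(1-z)\,dz}{1+(d-1)z}=\frac{d\ln d-d+1}{(d-1)^2}\,B_\sigma(\delta_c).
\end{equation}
The last coefficient is at least $1/d$ exactly when $d\ln d\ge2d-3+1/d$. This holds for $d=4$, where $4\ln4>5.25$, and for $d\ge8$, where $\ln d>2$. As $d$ is a power of two, (\ref{eq:chi}) follows.

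Evaluating $B_\sigma$ in the eigenbasis of $\sigma$ yields
\begin{equation}
B_\sigma(\delta_c)=\sum_{k,k'}|\langle f_k|H_c|f_{k'}\rangle|^2\,\frac{\lambda_k+\lambda_{k'}}2\,\frac{u_{kk'}}{\sinh u_{kk'}} .
\end{equation}
The operator $H_c$ is the sum of the $e_{ij}$ with $i\ne j$, each multiplied by a phase. Different ordered pairs have uncorrelated phases, so $\mathbf E_\theta|\langle f_k|H_c|f_{k'}\rangle|^2=W_{kk'}$. Therefore
\begin{equation}
\mathbf E_\theta\,\chi\ge\Big(1-\frac1d\Big)\sum_{k,k'}\nu_{kk'}\,\frac{u_{kk'}}{\sinh u_{kk'}} .
\label{eq:info}
\end{equation}
Equations (\ref{eq:skew}) and (\ref{eq:info}) average over the same distribution $\nu$. Adding $\gamma$ times the first to the second proves (\ref{eq:oneblock}).
\end{proof}

Next we choose how the exponent $s$ moves from $1$ to $0$. The choice comes from the classical two-point problem that underlies \cite{ps}, with time rescaled by a constant $\kappa>0$. For $\ell,r\ge0$, not both zero, set
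\begin{equation}
x=e^{-\ell/\kappa},\qquad y=e^{-r/\kappa},\qquad a=2\artanh x,\qquad b=2\artanh y ,
\end{equation}
and define
\begin{equation}
s(\ell,r)=\frac a{a+b},\qquad
N(\ell,r)=\ln\frac{1+x}2+s(\ell,r)\ln\frac{2(1+xy)}{(1+x)(1+y)} .
\label{eq:N}
\end{equation}
By continuity, $s(0,r)=1$ and $s(\ell,0)=0$. The function $s$ is nonincreasing in $\ell$ and nondecreasing in $r$.

\begin{theorem}[Loss along one causal path]
\label{theo:path}
Fix $T>0$. For $0<\ell<T$, let $s=s(\ell,T-\ell)$ and $v=-ds/d\ell$. Then $v>0$, and for $\kappa=1/\ln4$,
\begin{equation}
v\,\mu(s,1/v)\;\ge\;-2\kappa\,\frac{d}{d\ell}N(\ell,T-\ell)\;\ge\;\frac2{1+e^{T/\kappa}} .
\label{eq:path}
\end{equation}
For each $\kappa\in(0,1)$ there is $T_\kappa>0$ such that (\ref{eq:path}) also holds with that $\kappa$ whenever $T<T_\kappa$.
\end{theorem}

\begin{proof}
Let $h(u)=\ln(1+e^{-u})+u/(1+e^u)$, which is the binary entropy of $1/(1+e^u)$. Put $u_0=a+b$, and let a dot denote $d/d\ell$ along $\ell+r=T$.

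\textit{Step 1: an exact minimization.} From $\kappa\dot a=-\sinh a$ and $\kappa\dot b=\sinh b$ we obtain
\begin{equation}
\kappa v=\frac{b\sinh a+a\sinh b}{u_0^2}=R(u_0),\qquad
R(u)=\frac{(1-s)\sinh(su)+s\sinh((1-s)u)}u .
\label{eq:v}
\end{equation}
In particular $v>0$. Differentiation in $u$ at fixed $s$ gives
\begin{equation}
\frac{\partial}{\partial u}\big[\psi_s(u)+2\kappa v\,h(u)\big]=\frac{u\,(R(u)-\kappa v)}{2\cosh^2(u/2)} .
\end{equation}
Since $R$ is increasing, the bracket is minimized over $u\ge0$ at $u_0$. There $\psi_s(u_0)=2xy/(1+xy)=2/(1+e^{T/\kappa})$.

We have $N=\ln\frac{1+x}2+s\ln(1+e^{-u_0})$ and $s\dot u_0=\dot a-\dot su_0$. Consequently
\begin{equation}
\kappa\dot N=-\kappa v\,h(u_0)-\frac x{1+x}+\frac{\sinh a}{1+e^{u_0}}=-\kappa v\,h(u_0)-\frac{xy}{1+xy},
\end{equation}
where we used $\sinh a=2x/(1-x^2)$ and $1+e^{u_0}=2(1+xy)/((1-x)(1-y))$. Thus
\begin{equation}
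-2\kappa\dot N=\min_{u\ge0}\big[\psi_s(u)+2\kappa v\,h(u)\big]\ge\frac2{1+e^{T/\kappa}} .
\label{eq:min}
\end{equation}

\textit{Step 2: the case $\kappa=1/\ln4$.} By (\ref{eq:min}), it suffices to show that $u/\sinh u\ge h(u)/\ln2$. With $\zeta=\tanh(u/2)$,
\begin{equation}
\frac u{\sinh u}=1-\sum_{k\ge1}\frac{2\zeta^{2k}}{4k^2-1},\qquad
\frac{h(u)}{\ln2}=1-\sum_{k\ge1}\frac{\zeta^{2k}}{2k(2k-1)\ln2}.
\end{equation}
Call the two coefficient sequences $\alpha_k$ and $\beta_k$. Each sums to $1$. The ratio $\alpha_k/\beta_k=4k\ln2/(2k+1)$ is below $1$ for $k=1$ and above $1$ for $k\ge2$. Hence $\sum_k(\beta_k-\alpha_k)\zeta^{2k}\ge\zeta^2\sum_k(\beta_k-\alpha_k)=0$.

\textit{Step 3: the case of small $T$.} Let $u_1=\kappa/(1-\kappa)$. For $u\ge u_1$,
\begin{equation}
u/\sinh u\ge2ue^{-u}\ge2\kappa(1+u)e^{-u}\ge2\kappa h(u).
\end{equation}
For $u<u_1$ we have $u/\sinh u\ge u_1/\sinh u_1$. The minimum in (\ref{eq:min}) is at most $1$, as is seen by letting $u\to\infty$. It therefore suffices that $v\ge(\sinh u_1)/u_1$.

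Equation (\ref{eq:v}) is symmetric in $a$ and $b$, so assume $a\ge b$. Using $\sinh a\ge a^3/6$ and $u_0\le2a$ gives $\kappa v\ge ab/24$. Both $a$ and $b$ are at least $2\artanh e^{-T/\kappa}$, so $v\to\infty$ uniformly in $\ell$ as $T\to0$.
\end{proof}

We can now prove the main result. Each gate receives its own interval of exponents, determined by its position on the heaviest path through it.

\begin{theorem}[Fidelity ceiling]
\label{theo:ceiling}
Let $\kappa=1/\ln4$. Put $w_g=0$ if $t_g=0$, and otherwise
\begin{equation}
w_g=2\kappa\Big(1-\frac1{d_g}\Big)\big[N(\ell_g,\,r_g+t_g)-N(\ell_g+t_g,\,r_g)\big].
\label{eq:w}
\end{equation}
For all gates $U_g$ and every input state,
\begin{equation}
F\le\|\rho\|_\infty\le\exp\Big(-\sum_gw_g\Big)\le\exp\Big(-\sum_g\Big(1-\frac1{d_g}\Big)\frac{2t_g}{1+4^{\tau_g}}\Big).
\label{eq:ceiling}
\end{equation}
The bounds on $\|\rho\|_\infty$ also hold if each $U_g$ is replaced by a unital channel on $Q_g$. If $\kappa\in(0,1)$ and $\tau<T_\kappa$, the bound $\exp(-\sum_gw_g)$ holds with that value of $\kappa$.
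\end{theorem}

\begin{proof}
Assume first that every $t_g$ is positive and that the input has full rank. The noise and the gates are unital, so all later states have full rank too.

\textit{Step 1: scheduling the gates.} Assign to gate $g$ the window $[s_g^-,s_g^+]$, where
\begin{equation}
s_g^+=s(\ell_g,\,r_g+t_g),\qquad s_g^-=s(\ell_g+t_g,\,r_g).
\end{equation}
If $g\to g'$, then $\ell_{g'}\ge\ell_g+t_g$ and $r_{g'}+t_{g'}\le r_g$ by (\ref{eq:paths}). Monotonicity of $s(\cdot,\cdot)$ gives $s_{g'}^+\le s_g^-$. Gates that share a qubit therefore have windows with disjoint interiors, arranged in circuit order as $s$ decreases.

Define a state $\rho(s)$ by letting $s$ decrease from $1$ to $0$, starting from the input. At $s=s_g^+$, apply $U_g$. Inside its window, parametrized by $s=s(\ell,\tau_g-\ell)$ with $\ell_g\le\ell\le\ell_g+t_g$, run the generator $\Pi_{Q_g}-\id$ at rate $\gamma_g(s)=|d\ell/ds|$. The whole window applies exactly $\mathcal E_g$. Operations on disjoint qubits commute, so $\rho(0)=\rho$.

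\textit{Step 2: differentiating the norm.} Let $\varphi(s)=\ln\|\rho(s)\|_{1/s}$. Then $\varphi(1)=0$ and $\varphi(s)\to\ln\|\rho\|_\infty$ as $s\to0$. Applying a unitary leaves $\varphi$ unchanged. A unital channel cannot increase it, because its output is majorized by its input.

Between window endpoints, put $\sigma=\rho(s)^{1/s}/\tr\rho(s)^{1/s}$. At a fixed state, the derivative of $s\ln\tr\rho^{1/s}$ in $s$ is $S(\sigma)$. At fixed $s$, its derivative in the direction $\Pi_Q(\rho)-\rho$ is $-I_s(\sigma,Q)$. The noise advances as $s$ decreases, so
\begin{equation}
\frac{d\varphi}{ds}=S(\sigma)+\sum_{g\ \mathrm{active}}\gamma_g(s)\,I_s(\sigma,Q_g)
\ge\sum_{g\ \mathrm{active}}\Big(1-\frac1{d_g}\Big)\mu(s,\gamma_g(s)).
\end{equation}
Here a gate is active when $s$ is inside its window. Active gates have disjoint supports, so Theorem \ref{theo:entropy} applies.

\textit{Step 3: integrating.} Integrate over $s\in(0,1)$ and change variables to $\ell$ in each window. With $v=1/\gamma_g$, Theorem \ref{theo:path} for $T=\tau_g$ gives
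\begin{equation}
-\ln\|\rho\|_\infty\ge\sum_g\Big(1-\frac1{d_g}\Big)\int_{\ell_g}^{\ell_g+t_g}v\,\mu(s,1/v)\,d\ell\ge\sum_gw_g .
\end{equation}
The second inequality in (\ref{eq:path}) gives $w_g\ge(1-1/d_g)\,2t_g/(1+e^{\tau_g/\kappa})$, and $e^{1/\kappa}=4$ for $\kappa=1/\ln4$.

Singular inputs and noiseless gates follow by continuity. In the latter case, give the noiseless gates a small positive noise, discard their nonnegative weights, and take the limit.
\end{proof}

Since $2/(1+4^{\tau})=1-\tanh(\tau\ln2)\ge1-\tau\ln2$, Theorems \ref{theo:floor} and \ref{theo:ceiling} prove (\ref{eq:main}). For uniform layers the weights telescope, and the ceiling can be compared directly with the idle circuit.

\begin{corollary}[Best fidelity under uniform layers]
\label{cor:layers}
Fix uniform layers of single-qubit noise with total $T$ per qubit. Let $F^*$ be the largest fidelity over all pure inputs and all interleaved $n$-qubit unitaries. Then
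\begin{equation}
\Big(\frac{1+e^{-T}}2\Big)^n\le F^*\le\Big(\frac{1+4^{-T}}2\Big)^{n/\ln4}.
\label{eq:layers}
\end{equation}
Moreover, as $T\to0$, uniformly in $n$ and in the number of layers,
\begin{equation}
-\frac1n\ln F^*=\frac T2-\frac{T^2}8+o(T^2).
\label{eq:second}
\end{equation}
\end{corollary}

\begin{proof}
The idle circuit on a product state gives the left side of (\ref{eq:layers}). Its exponent per qubit is $T/2-\ln\cosh(T/2)$.

For the right side, treat the unitaries as noiseless gates. A causal path contains at most one noisy gate from each layer. Thus $\ell_g$ and $r_g$ are the total noise of the earlier and later layers. The weights on each qubit add up to
\begin{equation}
\kappa\,[N(0,T)-N(T,0)]=-\kappa\ln\frac{1+e^{-T/\kappa}}2=\frac T2-\kappa\ln\cosh\frac T{2\kappa}\ge\frac T2-\frac{T^2}{8\kappa}.
\end{equation}
Taking $\kappa=1/\ln4$ proves (\ref{eq:layers}). Every $\kappa<1$ is allowed once $T<T_\kappa$, which proves (\ref{eq:second}).
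\end{proof}

Finally, consider the process fidelity $F_{\rm pro}$. It is the value of $F$ when the input is maximally entangled with $n$ untouched reference qubits. A simpler schedule shows that it always lies near the floor.

\begin{theorem}[Process fidelity]
\label{theo:process}
For all unitary gates,
\begin{equation}
e^{-C_+}\le F_{\rm pro}\le\prod_{g:\,t_g>0}\Big(\frac1{d_g^2}+\Big(1-\frac1{d_g^2}\Big)e^{-\tau_g}\Big)^{t_g/\tau_g}\le e^{-(1-\tau/6)C_+}.
\label{eq:process}
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Theorem \ref{theo:floor}. For the second, assume by continuity that all $t_g>0$. Let $\mathcal U$ and $\mathcal N$ be the ideal and noisy channels. Then $F_{\rm pro}=4^{-n}\Tr(\mathcal U^{-1}\mathcal N)$, where $\Tr$ is the trace on the $4^n$-dimensional space of operators.

Give gate $g$ the window $[\ell_g/\tau_g,(\ell_g+t_g)/\tau_g]\subset[0,1]$. Apply $U_g$ at its start and run the noise at constant rate $\tau_g$. The function $\ell/(\ell+r)$ is nondecreasing in $\ell$ and nonincreasing in $r$, so these windows respect the circuit order as in the previous theorem.

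Cut $[0,1]$ at all window endpoints into intervals of lengths $\Delta_i$. Then $\mathcal U^{-1}\mathcal N$ is a product of unitary superoperators and factors $e^{-\Delta_i\mathcal H_i}$, where
\begin{equation}
\mathcal H_i=\sum_{g\ \mathrm{active}}\tau_g\,(\id-\Pi_{Q_g}).
\end{equation}
The $\Pi_{Q_g}$ in this sum are orthogonal projections on different tensor factors. Each has rank one on its own factor of dimension $d_g^2$. H\"older's inequality with exponents $1/\Delta_i$ gives
\begin{equation}
F_{\rm pro}\le\prod_i\big(4^{-n}\Tr e^{-\mathcal H_i}\big)^{\Delta_i}
=\prod_i\prod_{g\ \mathrm{active}}\big(d_g^{-2}+(1-d_g^{-2})e^{-\tau_g}\big)^{\Delta_i}.
\end{equation}
Gate $g$ is active for a total length $t_g/\tau_g$, which proves the second inequality. The third follows from Hoeffding's bound $\ln(1-q+qe^{-z})\le-qz+z^2/8$ with $q=1-d_g^{-2}\ge3/4$.
\end{proof}

\subsection{Tightness of the Theoretical Bounds}
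\label{sec:tight}

No estimator that uses only the layout can improve the leading terms of (\ref{eq:main}). This holds for each layout separately.

\begin{corollary}[Both ends are attained]
\label{cor:tight}
For every layout, identity gates on $|0\rangle^{\otimes n}$ give $-\ln F\le C_-$. Any gates on an input maximally entangled with a reference give $-\ln F\ge(1-\tau/6)C_+$.
\end{corollary}

\begin{proof}
Let $P$ project onto $|0\rangle^{\otimes n}$. Then $\mathcal E_g(P)\ge(1-(1-1/d_g)p_g)P$ as operators. Iterating and using (\ref{eq:convex}) proves the first claim. The second is Theorem \ref{theo:process}.
\end{proof}

An estimator could also inspect the gates. The next result shows that, in the worst case, this does not help an efficient classical algorithm unless it can simulate quantum computation.

\begin{theorem}[Hardness of narrowing the interval]
\label{theo:hard}
Fix $0<\varepsilon<1/10$. Consider circuits of one- and two-qubit gates on $|0\rangle^{\otimes n}$, with a common depolarizing factor $p$ given in the input and with $\tau\le\varepsilon$. It is PromiseBQP-hard to distinguish
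\begin{equation}
-\ln F\le(1+\varepsilon)C_-\qquad\text{from}\qquad-\ln F\ge(1-\varepsilon)C_+ .
\end{equation}
This remains true for instances with $C_-\ge1$.
\end{theorem}

\begin{proof}
Take a circuit whose output qubit decides a PromiseBQP instance with error at most a small constant $\epsilon_0$. Add four qubits $A_1,A_2,B_1,B_2$. For $i=1,2$, apply a Hadamard gate to $A_i$ controlled on the output qubit, followed by a CNOT from $A_i$ to $B_i$. Let $M$ be the number of gates so far.

If the acceptance probability is $\alpha$, the ideal marginal on $A_1A_2$ is $(1-\alpha)|00\rangle\langle00|+\alpha\one/4$. Its purity $\mathcal P$ is $1-O(\epsilon_0)$ on rejecting instances and $1/4+O(\epsilon_0)$ on accepting ones.

Append $L=\lceil M/\epsilon_0\rceil$ identity gates on $A_1A_2$, and set $p=\epsilon_0/L$. With noise on these gates alone, the fidelity is $(1-p)^L+(1-(1-p)^L)\mathcal P/4$. Noise on the first $M$ gates changes it by at most $Mp\le\epsilon_0^2$. Up to errors $O(\epsilon_0^2)$, we therefore have
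\begin{equation}
-\ln F=\epsilon_0\Big(1-\frac{\mathcal P}4\Big),\qquad C_-=\frac34\,\epsilon_0,\qquad C_+=\frac{15}{16}\,\epsilon_0 .
\end{equation}
Also $\tau=O(\epsilon_0)$. Choosing $\epsilon_0$ small in terms of $\varepsilon$ gives the reduction. Taking disjoint copies multiplies $-\ln F$ and $C_\pm$ by the same factor and leaves $\tau$ unchanged.
\end{proof}

\section{Methods}
\label{sec:methods}

\subsection{Fidelity Certification Algorithm}

Algorithm \ref{alg:cert} evaluates Theorems \ref{theo:floor} and \ref{theo:ceiling}. As in \cite{escofet}, a calibrated gate fidelity $F_g$ determines $p_g=d_g(1-F_g)/(d_g-1)$. A forward pass and a backward pass compute the path weights (\ref{eq:paths}). Each pass needs only one clock per qubit, because the clocks are nondecreasing.

\begin{algorithm}
\caption{Fidelity Certification}
\label{alg:cert}
\begin{algorithmic}[0]
\Require Gate supports $Q_g$ and depolarizing factors $p_g$, for $g=1,\dots,m$
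\Ensure An interval that contains $F$
\State $\texttt{clock}[q]\gets0$ for every qubit $q$
\For{$g=1,\dots,m$} \Comment{Noise before each gate}
  \State $t_g\gets-\ln(1-p_g)$; \quad $\ell_g\gets\max_{q\in Q_g}\texttt{clock}[q]$
  \State $\texttt{clock}[q]\gets\ell_g+t_g$ for $q\in Q_g$
\EndFor
\State $\texttt{clock}[q]\gets0$ for every qubit $q$
\For{$g=m,\dots,1$} \Comment{Noise after each gate}
  \State $r_g\gets\max_{q\in Q_g}\texttt{clock}[q]$
  \State $\texttt{clock}[q]\gets r_g+t_g$ for $q\in Q_g$
  \State Compute $w_g$ from (\ref{eq:N}) and (\ref{eq:w}) with $\kappa=1/\ln4$
\EndFor
\State \textbf{return} $\big[\prod_g(1-(1-d_g^{-2})p_g),\ \exp(-\sum_gw_g)\big]$
\end{algorithmic}
\end{algorithm}

For gates of bounded size, the algorithm uses $O(n+m)$ evaluations of elementary functions. This matches the cost of the estimator in \cite{escofet}, and there is no hyperparameter.

\section{Results}
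\label{sec:results}

We first compare with the interval of \cite{escofet}. Its lower endpoint, at $p_{ent}=1$, equals $\prod_g(1-p_g)$. This is valid but weaker than Theorem \ref{theo:floor}.

Its upper endpoint, at $p_{ent}=0$, is the product of one number $F_q$ per qubit, initialized to $1$. A single-qubit gate maps $F_q$ to $(1-p)F_q+p/2$. A two-qubit gate maps each of $F_i,F_j$ to $\sqrt{1-p}$ times itself plus $\eta$, where
\begin{equation}
\eta=\tfrac12\Big(\sqrt{(1-p)(F_i+F_j)^2+p}-\sqrt{1-p}\,(F_i+F_j)\Big).
\end{equation}
The new product of the two numbers is $(1-p)F_iF_j+p/4$. Call the final value $F_{\rm est}$.

\begin{theorem}[Failure of the qubit-wise upper bound]
\label{theo:counter}
Starting from $|00\rangle$, apply single-qubit gates to qubit 1, then a SWAP with depolarizing factor $p\le1/2$, then single-qubit gates to qubit 2. Suppose the product of the factors $1-p_g$ equals $\lambda$ in each single-qubit block. Then
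\begin{equation}
F-F_{\rm est}\ge\frac{(1-\lambda)(1-p-\lambda)}4 .
\end{equation}
\end{theorem}

\begin{proof}
Both blocks act on the same logical qubit, so $F=(1-p)(1+\lambda^2)/2+p/4$.

Before the SWAP, the estimator has $F_1=(1+\lambda)/2$ and $F_2=1$. Let $F_1',F_2'$ be the values after it. We have $\eta\le p/(6\sqrt{1-p})\le p/4\le(1-\sqrt{1-p})F_1$, so $F_1'\le F_1$. The second block maps $F_2'$ to $\lambda F_2'+(1-\lambda)/2$. Therefore
\begin{equation}
F_{\rm est}=\lambda F_1'F_2'+\frac{1-\lambda}2F_1'\le\lambda\Big[(1-p)\frac{1+\lambda}2+\frac p4\Big]+\frac{1-\lambda^2}4 .
\end{equation}
Subtracting this from $F$ gives the claim.
\end{proof}

The simulations in \cite{escofet} use factors $10^{-3}$ and $5\cdot10^{-3}$ for one- and two-qubit gates. With those values, six gates per block already give $F>F_{\rm est}$. For disjoint copies of the circuit, $F/F_{\rm est}$ grows exponentially with the number of qubits. This concerns the status of the endpoint as a bound, and does not dispute the empirical accuracy reported in \cite{escofet}.

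Table \ref{tab:compare} compares the valid ceilings for uniform layers, where (\ref{eq:hc}) applies. The new ceiling has the exact linear term. Its exponent is at least $T/2-T^2(\ln2)/4$, so it improves on (\ref{eq:hc}) at least for all $T\le0.88$. The improvement is exponential in $n$.

\begin{table}[h]
\centering
\begin{tabular}{l|cc}
 & \textbf{Exponent per qubit} & \textbf{$n=100$, $T=0.1$}\\
\hline\hline
Hypercontractive ceiling (\ref{eq:hc}) & $(\ln2)\tanh(T/2)$ & $0.0313$\\
\textbf{This work}, ceiling (\ref{eq:layers}) & $T/2-\ln\cosh(T\ln2)/\ln4$ & $0.0080$\\
Idle product state (attained) & $T/2-\ln\cosh(T/2)$ & $0.0076$\\
\end{tabular}
\caption{Upper bounds on the fidelity under uniform single-qubit noise, and the fidelity of the idle circuit. The last column evaluates the closed-form expressions.}
\label{tab:compare}
\end{table}

\section{Discussion}
\label{sec:discussion}

The bounds give ESP a rigorous meaning. By (\ref{eq:convex}), the product of calibrated gate fidelities is at least $e^{-C_-}$. Hence, without readout terms and for $\tau\ln2\le1$, every circuit satisfies
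\begin{equation}
F\le\mathrm{ESP}^{\,1-\tau\ln2}.
\end{equation}
ESP is thus close to the best case, which is consistent with the overestimation observed in \cite{escofet}. The product of gate \emph{process} fidelities is close to the worst case. The ratio $C_+/C_-$ is $3/2$ for single-qubit noise and $5/4$ for two-qubit noise.

The entanglement of individual qubits does not determine where a circuit lies in this range. Each qubit of a GHZ state is maximally entangled with the rest. Yet one layer of noise with $\lambda=e^{-T}$ leaves it with fidelity $\frac12[(\frac{1+\lambda}2)^n+(\frac{1-\lambda}2)^n+\lambda^n]$. This is at least half the fidelity of a product state.

For hardware design, a target $F_0$ now has a sufficient condition and a necessary one. It is met if $C_+\le\ln(1/F_0)$. It is out of reach for every choice of gates on the layout if $\sum_gw_g>\ln(1/F_0)$. The second conclusion survives additional dephasing and coherent errors on the gate supports, since Theorem \ref{theo:ceiling} allows unital channels.

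The results have three limitations. First, amplitude damping, resets and measurement feedback are not covered, because they can lower the entropy. Second, the ceiling is designed for small path noise. For large $T$, (\ref{eq:layers}) tends to $e^{-n/2}$, and (\ref{eq:hc}) is then the better bound. Third, we prove that the idle circuit is optimal only to second order in $T$, and only for single-qubit noise. Exact optimality would correspond to $\kappa=1$ in Corollary \ref{cor:layers}, which our argument does not reach.

\section{Conclusions}
\label{sec:conclusions}

We have given a linear-time fidelity certificate for arbitrary circuits under gate-level depolarizing noise. Its upper bound rests on an entropy inequality valid for every Schatten exponent and every gate size. Its relative error in the exponent depends on the noise along one causal path, and does not grow with the width of the circuit.

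For every layout, the certified interval matches the true range of fidelity exponents to leading order, and narrowing it by a constant factor is BQP-hard. It can therefore replace a heuristic interval whenever a design decision requires a guarantee.

\end{document}
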